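# A short proof of the parametrization theorem for the truncated matrix Stieltjes moment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritzsche, Kirstein, Mädler and Schröder parametrized all solutions of the truncated matrix moment problem on $[\alpha,\infty)$ with an inequality in the last moment. Their theorem allows any number of moments and any degeneracy. We give a short proof whose only quoted ingredient is the classical integral representation of Stieltjes functions. A variance identity puts every parameter into a normal form, and a difference identity shows that the slack in the last moment is unchanged by a Schur step.

## 1. The theorem

Fix $\alpha\in\mathbb R$, and write
$$\Omega=\mathbb C\setminus[\alpha,\infty),\qquad x=\alpha-z .$$
Matrices are complex and $q\times q$, and $A\ge0$ means Hermitian positive semidefinite. For $A\ge0$, the Moore–Penrose inverse $A^+\ge0$ is positive definite on $\operatorname{ran}A$, and $AA^+=A^+A$ is the orthogonal projection onto $\operatorname{ran}A$. *Unless stated otherwise, limits are taken as $z\to-\infty$ along the real axis.*

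**The problem.** Let $\mathcal S$ be the set of functions
$$F(z)=\int_{[\alpha,\infty)}\frac{d\sigma(t)}{t-z},\qquad z\in\Omega,$$
where $\sigma$ is a nonnegative matrix measure, possibly infinite, with $\int(1+|t|)^{-1}\,d\operatorname{tr}\sigma<\infty$. Since $F$ determines $\sigma$, we speak of the *moments* $\int t^j\,d\sigma$ and the *mass* $\int d\sigma$ of $F$.

For $s=(s_0,\dots,s_m)$ with $m\ge0$, let $\mathcal M(s)$ be the set of $F\in\mathcal S$ whose moments of orders $0,\dots,m$ exist and equal
$$s_0,\ \dots,\ s_{m-1},\ s_m-D\qquad\text{for some }D\ge0 .$$
We call $D$ the *defect* of $F$. For a single matrix $A$, the set $\mathcal M(A)$ thus consists of the functions of mass at most $A$.

**The data.** The sequence $s$ is *extendable* if, for some $s_{m+1}$,
$$[s_{i+j}]_{0\le i,j\le (m+1)/2}\ge0,\qquad [s_{i+j+1}-\alpha s_{i+j}]_{0\le i,j\le m/2}\ge0. \tag{1}$$
For $m\ge1$, the Schur transform $s'=(s'_0,\dots,s'_{m-1})$ is defined by
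$$u_j=s_j-\alpha s_{j-1},\qquad r_0=s_0^+,\qquad r_j=-s_0^+\sum_{l=0}^{j-1}u_{j-l}r_l,\qquad s'_{j-1}=-s_0r_js_0 \tag{2}$$
for $1\le j\le m$. Put $s^{[0]}=s$ and $s^{[k+1]}=(s^{[k]})'$, and let $A_k$ be the first term of $s^{[k]}$. Define
$$V_A=\begin{pmatrix}0&-A\\(z-\alpha)A^+&(z-\alpha)I\end{pmatrix},\qquad 
V=V_{A_0}V_{A_1}\cdots V_{A_m}=\begin{pmatrix}v_{11}&v_{12}\\v_{21}&v_{22}\end{pmatrix}.$$

**The parameters.** Let $\phi,\psi$ be meromorphic matrix functions in $\Omega$. Call a point *regular* if both are holomorphic there and $\binom{\phi}{\psi}$ has rank $q$ there. The pair $(\phi,\psi)$ is a *Stieltjes pair* if, outside a discrete set, every point is regular and every nonreal point satisfies
$$\frac{\operatorname{Im}(\psi^*\phi)}{\operatorname{Im}z}\ge0,\qquad \frac{\operatorname{Im}\big((z-\alpha)\psi^*\phi\big)}{\operatorname{Im}z}\ge0. \tag{3}$$
Pairs $(\phi,\psi)$ and $(\phi\theta,\psi\theta)$ are *equivalent* if $\theta$ is meromorphic and $\det\theta\not\equiv0$. Let $\mathcal P(A)$ be the set of Stieltjes pairs with $\operatorname{ran}\phi(z)\subseteq\operatorname{ran}A$ wherever $\phi$ is holomorphic.

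**Theorem** ([FKMS, Theorem 12.3]). *Let $s=(s_0,\dots,s_m)$ be extendable.*

*(a) For every $(\phi,\psi)\in\mathcal P(A_m)$, the matrix $v_{21}\phi+v_{22}\psi$ is invertible at every regular point, and*
$$F=(v_{11}\phi+v_{12}\psi)(v_{21}\phi+v_{22}\psi)^{-1} \tag{4}$$
*belongs to $\mathcal M(s)$.*

*(b) Every $F\in\mathcal M(s)$ is given by (4), at all points of $\Omega$, with a pair in $\mathcal P(A_m)$ that is regular throughout $\Omega$.*

*(c) Two pairs in $\mathcal P(A_m)$ give the same $F$ if and only if they are equivalent.*

## 2. Earlier work and what is new

The scalar theory, including the idea of removing one moment at a time, goes back to Stieltjes and Krein; see [KN]. For degenerate matrix data the closest results are the following.

- For $\alpha=0$, Bolotnikov [B] described the solutions using Potapov's fundamental matrix inequalities and $J$-inner polynomials.
- Also for $\alpha=0$, Chen and Hu [CH, HC] used a Schur algorithm. The factors $V_A$ originate in their work. For its scope I follow the accounts in [FKM2, FKMS].
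- For arbitrary $\alpha$, Fritzsche, Kirstein and Mädler developed one Schur algorithm for sequences [FKM1] and another for functions [FKM2]. They used both to describe the solutions with $D=0$.
- The theorem above is proved in [FKMS] on top of those two papers.
- The later paper [FKMM] gives a parametrization for odd $m$ by Potapov's method and Dubovoj subspaces.

The theorem and the algorithm are therefore known. The contribution here is the proof, which makes three simplifications.

1. **A normal form for pairs** (Lemma 4) follows from a variance identity and the invariance of one cone. It settles the case $m=0$, the invertibility of all denominators, and injectivity. No $J$-forms or fundamental matrix inequalities are needed.
2. **The Schur step is written with an ordinary inverse**, that of a function tending to $I$ (Lemma 5). Generalized inverses of functions never occur, and singular data need no separate argument.
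3. **The defect is a conserved limit**, measured against one rational solution. This replaces the theory of the algorithm for sequences: we need neither its inverse, nor its action on Hankel matrices, nor its monotonicity.

The proof has no case distinction by parity or rank and uses no result from the papers just listed. Lemmas 1–3 are classical in substance and are proved in full. For $A=I$, Lemma 4 is related to the resolvent representations and sectoriality of Stieltjes families studied by Arlinskiĭ and Hassi [AH].

Beyond elementary analysis and linear algebra, the proof uses only this result.

**Representation theorem** ([KN, Appendix]). *Suppose $F$ is holomorphic in $\Omega$, $\operatorname{Im}F(z)\ge0$ for $\operatorname{Im}z>0$, $F(z)\ge0$ for $z<\alpha$, and $F\to0$. Then $F\in\mathcal S$.*

The matrix case follows from the scalar case by applying it to $v^*Fv$ and polarizing, since the representing measures are unique.

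## 3. Three elementary lemmas

Every $F\in\mathcal S$ tends to $0$, by dominated convergence. By monotone convergence, $x\,v^*F(z)v$ increases to the total mass of $v^*\sigma v$. Hence, for $F\in\mathcal S$ and $A\ge0$,
$$F\in\mathcal M(A)\iff xF(z)\le A\ \text{ for all }z<\alpha. \tag{5}$$

Let $\mathcal S_A$ be the set of $G\in\mathcal S$ with $\operatorname{ran}G(z)\subseteq\operatorname{ran}A$ for all $z$. Since $G(z)^*=G(\bar z)$, such a function satisfies
$$G=AA^+GA^+A. \tag{6}$$
We have $\mathcal M(A)\subseteq\mathcal S_A$, because $0\le\sigma(E)\le A$ implies $\operatorname{ran}\sigma(E)\subseteq\operatorname{ran}A$.

For $z\in\Omega$ consider the convex cone
$$\mathcal C_z=\{X+\bar xY:\ X\ge0,\ Y\ge0\}.$$
It contains the nonnegative matrices, and for real $z$ it contains nothing else. It has the following properties.

**(C1)** It is invariant under $M\mapsto N^*MN$ and under $M\mapsto M^*/x$. For the second map, note that $(X+xY)/x=Y+\bar xX/|x|^2$.

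**(C2)** If $M\in\mathcal C_z$, then $v^*Mv$ lies in the sector spanned by $1$ and $\bar x$. In particular, it is never a negative real number.

**(C3)** For nonreal $z$, condition (3) says exactly that $\psi^*\phi\in\mathcal C_z$. Indeed, every matrix $M$ is uniquely $X+\bar xY$ with $X,Y$ Hermitian, and then
$$Y=\frac{\operatorname{Im}M}{\operatorname{Im}z},\qquad X=\frac{\operatorname{Im}((z-\alpha)M)}{\operatorname{Im}z}.$$
By continuity, a Stieltjes pair has $\psi^*\phi\in\mathcal C_z$ at every regular point. This includes the real ones, where the sector in (C2) shrinks to $[0,\infty)$.

**(C4)** If $G\in\mathcal S$, then $G(z)\in\mathcal C_z$, because $(t-z)^{-1}=(t-\alpha+\bar x)/|t-z|^2$.

**Lemma 1.** *Let $G$ be meromorphic in $\Omega$, with $G(z)\in\mathcal C_z$ outside a discrete set. Then $G$ is holomorphic. If also $G\to0$, then $G\in\mathcal S$.*

*Proof.* In every punctured neighbourhood of a pole, a scalar function takes all values of sufficiently large modulus, including negative ones. By (C2), no function $v^*Gv$ has a pole. By polarization, $G$ has none. By continuity, $\operatorname{Im}G\ge0$ in the upper half-plane and $G\ge0$ on $(-\infty,\alpha)$. The representation theorem applies. ∎

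Next is the half-line form of the Hamburger–Nevanlinna theorem.

**Lemma 2.** *A function $F\in\mathcal S$ has moments $c_0,\dots,c_n$ if and only if*
$$F(z)=-\sum_{j=0}^nc_jz^{-j-1}+o(|z|^{-n-1}).$$

*Proof.* By induction on $n$ we may assume, in either direction, that the moments of order less than $n$ are $c_0,\dots,c_{n-1}$. Then
$$-z^{n+1}\Big(F(z)+\sum_{j<n}c_jz^{-j-1}\Big)=\int t^n\,\frac{z}{z-t}\,d\sigma(t).$$
The factor $z/(z-t)$ increases to $1$ for $t\ge0$, and tends to $1$ uniformly for $\alpha\le t\le0$. So for each vector $v$, the quadratic form of the right side tends to $\int t^n\,d(v^*\sigma v)$, whether this is finite or $+\infty$. Thus the left side tends to $c_n$ exactly when the $n$th moment exists and equals $c_n$. ∎

The third lemma is the known existence theorem (cf. [DFKM, Theorem 1.3]). The proof is a form of Gaussian quadrature, and it is the only place where (1) is used.

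**Lemma 3.** *If $s$ is extendable, some rational $R\in\mathcal S$ has moments $s_0,\dots,s_m$.*

*Proof.* Let $n=\lfloor m/2\rfloor$, and let $\Pi_k$ be the space of $\mathbb C^q$-valued polynomials in $t$ of degree at most $k$. For $f=\sum f_it^i$ and $g=\sum g_jt^j$ with $\deg f+\deg g\le m+1$, put
$$\langle f,g\rangle=\sum_{i,j}g_j^*s_{i+j}f_i .$$
By (1), the form $\langle f,g\rangle$ is nonnegative on $\Pi_{m-n}\supseteq\Pi_n$, and $\langle(t-\alpha)f,g\rangle$ is nonnegative on $\Pi_n$.

These two forms have a common orthogonal basis $(e_k)$ in $\Pi_n$. To find it, split off the null space of their sum and apply the spectral theorem on a complement, with the sum as inner product. Scale the basis so that $\langle e_k,e_k\rangle$ is $1$ for $k$ in a set $K$, and $0$ otherwise.

For $k\in K$ put $t_k=\alpha+\langle(t-\alpha)e_k,e_k\rangle\ge\alpha$. Checking on the basis gives $\langle tf,e_k\rangle=t_k\langle f,e_k\rangle$ for $f\in\Pi_n$. Consequently
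$$\langle f,e_k\rangle=w_k^*f(t_k)\qquad(f\in\Pi_{n+1}),$$
where $w_k\in\mathbb C^q$ is defined by this equation for constant $f$. For $k\notin K$, the Cauchy–Schwarz inequality gives $\langle f,e_k\rangle=0$ for all $f\in\Pi_{m-n}$.

Now take $f\in\Pi_{m-n}\subseteq\Pi_{n+1}$ and $g\in\Pi_n$. Expanding $g$ in the basis gives
$$\langle f,g\rangle=\sum_{k\in K}\overline{\langle g,e_k\rangle}\,\langle f,e_k\rangle=\sum_{k\in K}g(t_k)^*w_kw_k^*f(t_k).$$
Taking monomials, we get $s_j=\sum_{k\in K} t_k^jw_kw_k^*$ for $0\le j\le m$. So $R(z)=\sum_{k\in K} w_kw_k^*/(t_k-z)$ has the required moments. ∎

## 4. One step

Fix $A\ge0$. For $F\in\mathcal M(A)$ define
$$\phi_F=A-xF,\qquad \psi_F=I-A^+\phi_F .$$

**Lemma 4 (normal form).**

*(i) The pair $(\phi_F,\psi_F)$ belongs to $\mathcal P(A)$ and is regular throughout $\Omega$.*

*(ii) Every $(\phi,\psi)\in\mathcal P(A)$ is equivalent to $(\phi_F,\psi_F)$ for exactly one $F\in\mathcal M(A)$, which we denote by $T_A(\phi,\psi)$. At every regular point, $N=\psi+A^+\phi$ is invertible and*
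$$V_A\binom{\phi}{\psi}=-x\binom{F}{I}N. \tag{7}$$

*Proof.* (i) Both functions are holomorphic. The rank condition follows from $\psi_F+A^+\phi_F=I$, and the range condition from $F\in\mathcal S_A$.

Add the missing mass to the measure $\sigma$ of $F$ as an atom at $t=\infty$, so that the total mass becomes $A$. Put
$$h(t)=\frac{t-\alpha}{t-z}=1-\frac{x}{t-z},\qquad h(\infty)=1 .$$
Then $\phi_F=\int h\,d\sigma$. Expanding the product gives the variance identity
$$X:=\int(hI-A^+\phi_F)^*\,d\sigma\,(hI-A^+\phi_F)=\int|h|^2\,d\sigma-\phi_F^*A^+\phi_F ,$$
and $X\ge0$. The function $h-|h|^2$ equals $\bar x(t-\alpha)/|t-z|^2$ for finite $t$ and vanishes at $\infty$. Therefore
$$\psi_F^*\phi_F=\phi_F-\phi_F^*A^+\phi_F=X+\bar x\int_{[\alpha,\infty)}\frac{t-\alpha}{|t-z|^2}\,d\sigma\ \in\ \mathcal C_z .$$
By (C3), this proves (3).

(ii) Work at a regular point. If $Nv=0$, then
$$v^*\psi^*\phi v=-(\phi v)^*A^+(\phi v)\le0 .$$
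By (C2) this number is zero. Since $\phi v\in\operatorname{ran}A$, we get $\phi v=0$, then $\psi v=0$, and then $v=0$. So $N$ is invertible.

Define the meromorphic function $F=x^{-1}A\psi N^{-1}$. Then (7) holds by the definition of $V_A$. From $AN=A\psi+\phi$ we obtain $A-xF=\phi N^{-1}$ and
$$N^*FN=x^{-1}\big(\psi^*\phi+\psi^*A\psi\big)^*,\qquad N^*(A-xF)N=\psi^*\phi+\phi^*A^+\phi .$$
By (C1) and (C3), both $F$ and $A-xF$ lie in $\mathcal C_z$. For real $z$ this says $0\le F\le A/x$. Lemma 1 and (5) now give $F\in\mathcal M(A)$.

Moreover, $\phi_FN=\phi$ and $\psi_FN=N-A^+\phi=\psi$, which is the required equivalence. For uniqueness, suppose $(\phi,\psi)=(\phi_H\theta,\psi_H\theta)$ with $H\in\mathcal M(A)$. Then $\psi_H+A^+\phi_H=I$ forces $\theta=N$. So $\phi_H=\phi_F$, and $H=F$. ∎

If $G\in\mathcal S_A$, then by (C4) the pair $(G,I)$ belongs to $\mathcal P(A)$ and is regular everywhere. We write $T_AG$ for $T_A(G,I)$.

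**Lemma 5 (Schur step).** *The map $T_A$ is a bijection from $\mathcal S_A$ onto the set of $F\in\mathcal S$ of mass exactly $A$. Its inverse is $F\mapsto\phi_F\psi_F^{-1}$. For $G,H\in\mathcal S_A$ and every integer $n$,*
$$\lim z^{n+1}(T_AG-T_AH)=\lim z^n(G-H) \tag{8}$$
*whenever either limit exists.*

*Proof.* A function $F\in\mathcal M(A)$ has mass $A$ exactly when $\phi_F\to0$. If $F=T_AG$, then
$$\phi_F=G(I+A^+G)^{-1}=(I+GA^+)^{-1}G\to0, \tag{9}$$
and $G=\phi_F\psi_F^{-1}$ because the pairs $(G,I)$ and $(\phi_F,\psi_F)$ are equivalent.

Conversely, suppose $\phi_F\to0$. Then $\psi_F\to I$, so $G=\phi_F\psi_F^{-1}$ is meromorphic and tends to $0$. Since $\psi_F^*G\psi_F=\psi_F^*\phi_F\in\mathcal C_z$, property (C1) and Lemma 1 give $G\in\mathcal S$. Its range lies in $\operatorname{ran}A$, and $(G,I)$ is equivalent to $(\phi_F,\psi_F)$. Hence $T_AG=F$.

Finally, subtract the second expression in (9), written for $H$, from the first, written for $G$. This gives
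$$(z-\alpha)(T_AG-T_AH)=(I+HA^+)^{-1}(G-H)(I+A^+G)^{-1}.$$
The outer factors on the right tend to $I$, and (8) follows. ∎

## 5. Proof of the theorem

**Step 1: the recursion (2) is the Laurent expansion of the Schur step.** Let $R\in\mathcal S$ be rational. Since $R\to0$, it is holomorphic at $\infty$. By Lemma 2, it has moments $s_j$ of all orders, and $R=-\sum_{j\ge0}s_jz^{-j-1}$ for large $|z|$.

Put $A=s_0$ and $R'=T_A^{-1}R=\phi_R\psi_R^{-1}$. This is a rational function in $\mathcal S_A$. We have $\phi_R=-\sum_{j\ge1}u_jz^{-j}$, and the function $\rho=\psi_R^{-1}A^+$ satisfies
$$\rho-A^+=A^+\phi_R\,\rho=A^+R'A^+ .$$
Comparing coefficients in the first equality gives $\rho=\sum_{j\ge0}r_jz^{-j}$, with $r_j$ as in (2). By (6),
$$R'=A(\rho-A^+)A=-\sum_{j\ge0}s_j'z^{-j-1}.$$
So the moments of $R'$ are the $s'_j$.

Now start from the function $R_0$ of Lemma 3 and iterate. We obtain $R_0,\dots,R_m\in\mathcal S$ such that the moments of $R_k$ begin with $s^{[k]}$, and
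$$R_{k+1}\in\mathcal S_{A_k},\qquad T_{A_k}R_{k+1}=R_k\qquad(0\le k<m).$$
Since $A_k=\lim xR_k$ is the mass of $R_k$, it follows that $A_k\ge0$ and $\operatorname{ran}A_{k+1}\subseteq\operatorname{ran}A_k$.

**Step 2: the defect is conserved.** By Lemma 2, a function $F\in\mathcal S$ belongs to $\mathcal M(s^{[k]})$ and has defect $D$ if and only if
$$z^{m-k+1}(F-R_k)\to D\ge0. \tag{10}$$

Let $k<m$. Members of $\mathcal M(s^{[k+1]})$ have mass at most $A_{k+1}$, so they lie in $\mathcal S_{A_k}$. Members of $\mathcal M(s^{[k]})$ have mass exactly $A_k$, so they lie in $T_{A_k}\mathcal S_{A_k}$. Apply (8) with $H=R_{k+1}$ and $n=m-k$. In view of (10), it shows that $T_{A_k}$ maps $\mathcal M(s^{[k+1]})$ bijectively onto $\mathcal M(s^{[k]})$ and preserves the defect.

Together with Lemma 4, this gives a chain of bijections
$$\mathcal P(A_m)/\!\sim\ \xrightarrow{\ T_{A_m}\ }\ \mathcal M(s^{[m]})\ \xrightarrow{\ T_{A_{m-1}}\ }\ \cdots\ \xrightarrow{\ T_{A_0}\ }\ \mathcal M(s). \tag{11}$$

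**Step 3: the composite map is (4).** Let $F_m,\dots,F_0$ be the successive images of $(\phi,\psi)$ in (11). Applying (7) repeatedly gives
$$V\binom{\phi}{\psi}=\binom{F_0}{I}Z,\qquad Z=(-x)^{m+1}(I+A_0^+F_1)\cdots(I+A_{m-1}^+F_m)(\psi+A_m^+\phi).$$
By Lemma 4(ii), every factor of $Z$ is invertible at each regular point of $(\phi,\psi)$. So $v_{21}\phi+v_{22}\psi=Z$ is invertible there, and (4) equals $F_0$. This proves (a).

Surjectivity of (11), with the representatives from Lemma 4(i), proves (b). Injectivity of (11) proves (c). ∎

*Remark.* We read "discrete" as having no accumulation point in $\Omega$, whereas [FKMS] excludes accumulation points in all of $\mathbb C$. The proof covers that convention too. The pairs in (b) have no exceptional points. In (c), the equivalence is given by $\theta=N_1^{-1}N_2$ with $N_i=\psi_i+A_m^+\phi_i$, which is holomorphic and invertible wherever both pairs are regular.

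## 6. Complements

The further parametrizations in [FKMS] follow quickly from the normal form.

### 6.1. Free parameters

Let $d=\operatorname{rank}A_m$, and let $W$ be a unitary matrix whose first $d$ columns span $\operatorname{ran}A_m$. Then the substitution
$$\phi=W\operatorname{diag}(\xi,0),\qquad \psi=W\operatorname{diag}(\eta,I_{q-d}) \tag{12}$$
in (4) gives a bijection from the classes of $d\times d$ Stieltjes pairs $(\xi,\eta)$ onto $\mathcal M(s)$. Every class has a representative that is regular throughout $\Omega$.

*Proof.* We have $\psi^*\phi=\operatorname{diag}(\eta^*\xi,0)$, and the two pairs have the same regular points. So $(\phi,\psi)\in\mathcal P(A_m)$ exactly when $(\xi,\eta)$ is a Stieltjes pair.

Equivalent $d\times d$ pairs clearly give equivalent pairs (12). Conversely, a factor $\theta$ relating two pairs of the form (12) has lower block row $(0,I)$. Its upper left block therefore has determinant $\det\theta$ and relates the two $d\times d$ pairs.

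Finally, by (6), the pair $(\phi_FW,\psi_FW)$ has the form (12) for every $F\in\mathcal M(A_m)$. By Lemma 4, every class is obtained. ∎

For $d=q$ all Stieltjes pairs are allowed. For $d=0$ the only solution is $v_{12}v_{22}^{-1}$, and its defect is zero. This gives the parametrizations in the three cases of [FKMS, §13], which are distinguished there by $\operatorname{rank}A_m$.

### 6.2. The defect, and equality in the last moment

The solution (4) has defect
$$D=\lim_{y\to+\infty}\big[\phi(\psi+A_m^+\phi)^{-1}\big](iy). \tag{13}$$
Moreover, $D=0$ if and only if $\det\psi\not\equiv0$ and $(\phi\psi^{-1})(iy)\to0$ as $y\to+\infty$. This is the criterion of [FKMS, §14].

*Proof.* Here all limits are along $z=iy$. Put $N=\psi+A_m^+\phi$, and let $\tau$ be the measure of $F_m$. By Step 2, its mass is $A_m-D$. Dominated convergence gives
$$\phi N^{-1}=A_m-xF_m=D+\int\frac{t-\alpha}{t-z}\,d\tau\to D .$$
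If $D=0$, then $\psi N^{-1}=I-A_m^+\phi N^{-1}\to I$. So $G=\phi\psi^{-1}$ exists and tends to $0$. Conversely, if $G$ exists and tends to $0$, then $\phi N^{-1}=G(I+A_m^+G)^{-1}\to0$. ∎

### 6.3. Data that are not extendable

In [FKMS], general solvable data are reduced to extendable data by quoting [DFKM, Theorem 5.2]; see also [FKM3] for a treatment by Schur complements. Formula (8) gives a direct route. We use Krein's shorted operator [A]: for $C\ge0$ and a subspace $L$, the set $\{X:0\le X\le C,\ \operatorname{ran}X\subseteq L\}$ has a largest element $C_L$.

Suppose only that $\mathcal M(s)\ne\emptyset$. The case $m=0$ is Lemma 4, so let $m\ge1$. The moments of any solution show that $(s_0,\dots,s_{m-1})$ is extendable. By Step 2 and Lemma 5, the map $T=T_{A_0}\cdots T_{A_{m-1}}$ is a bijection from $\mathcal S_{A_{m-1}}$ onto the set of functions in $\mathcal S$ with moments $s_0,\dots,s_{m-1}$.

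Let $c$ be the $m$th moment of the rational function $T0$. By (8),
$$\lim z^{m+1}(TG-T0)=\lim zG$$
whenever either limit exists. By Lemma 2, $TG$ therefore has an $m$th moment exactly when $G$ has finite mass, and that moment is $c$ plus the mass of $G$.

So $TG\in\mathcal M(s)$ exactly when the mass of $G$ is at most $s_m-c$. In particular $s_m-c\ge0$, and
$$\mathcal M(s)=T\mathcal M(B),\qquad B=(s_m-c)_{\operatorname{ran}A_{m-1}} .$$
By Lemma 4 and Step 3, the theorem holds for $s$ with $B$ in place of $A_m$.
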